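\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\sq}{\mathbin{\square}}

\begin{document}

\title{Path and cycle decompositions of even hypercubes\\ from lifts of a short cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Axenovich, Offner and Tompkins proved that if $n$ is even and $y$ is an odd divisor of $n$, then the hypercube $Q_n$ decomposes into cycles of length $y2^m$ for a wide range of $m$. We give a short proof of their theorem, with a larger range. The proof lifts the translates of one short cycle from a small cube to $Q_n$, and then lengthens the lifted cycles by trading matchings. Its only outside ingredient is the classical Hamiltonian decomposition of even hypercubes, on which the original proof also relies. The construction reaches the longest possible cycles. As a consequence, we prove Erde's conjecture that for even $n$, every path whose length is less than $2^n$ and divides $n2^{n-1}$ decomposes $Q_n$.
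\end{abstract}

\section{Introduction}

The \textit{hypercube} $Q_n$ has vertex set $\{0,1\}^n$, two vertices being adjacent when they disagree in a single coordinate. It has $n2^{n-1}$ edges. A \textit{decomposition} of a graph $G$ is a family of subgraphs whose edge sets partition $E(G)$. If these subgraphs are all isomorphic to $H$, then $H$ \textit{decomposes} $G$. The length of a path or a cycle is its number of edges.

The paths that decompose $Q_n$ for odd $n$ were determined by Anick and Ramras~\cite{AR} and by Erde~\cite{erde}, and none of them is longer than $n$. For even $n$, Erde expected the obvious necessary conditions to suffice.

\begin{conjecture}[Erde \cite{erde}]
Let $n$ be even. For every divisor $\ell<2^n$ of $n2^{n-1}$, the path of length $\ell$ decomposes $Q_n$.
\end{conjecture}

Axenovich, Offner and Tompkins confirmed this for $\ell\le 2^n/n$, by cutting up the cycles supplied by their main theorem.

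\begin{thm}[Axenovich et al.\ {\cite[Theorem 1]{AOT}}]
Write $n=xy2^\alpha$ with $x,y$ odd and positive and $\alpha\ge1$, and write $y=2^{i_1}+\cdots+2^{i_j}$ with $i_1>\cdots>i_j=0$. Whenever $0\le q\le n-i_1-2xj$, the cube $Q_n$ decomposes into $x2^{i_1+\alpha+j-2+q}$ cycles of length $y2^{n-i_1-j-q+1}$.
\end{thm}

The purpose of this paper is to give a simpler proof. The binary expansion of $y$ turns out to play no role, and we prove the theorem in the following stronger form.

\begin{theorem}\label{main}
Write $n=xy2^\alpha$ with $x,y$ odd and positive and $\alpha\ge1$. If $m\ge 2x$ is an integer and $y2^m\le 2^n$, then the cycle of length $y2^m$ decomposes $Q_n$.
\end{theorem}

To recover the theorem of Axenovich et al., take $m=n-i_1-j-q+1$. The upper bound on $q$ gives $m\ge(2x-1)j+1\ge 2x$. Since $y\le j2^{i_1}\le 2^{i_1+j-1}$, we also have $y2^m\le 2^{n-q}\le 2^n$. So Theorem~\ref{main} applies, and the number of cycles is $n2^{n-1}/(y2^m)=x2^{i_1+\alpha+j-2+q}$.

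For example, Theorem~\ref{main} decomposes $Q_{14}$ into cycles of length $7\cdot2^m$ for $2\le m\le 11$. The case $m=11$ was singled out in~\cite{AOT} as beyond the methods of that paper. The appendix lists further examples. Because Theorem~\ref{main} includes the longest possible cycles, one additional exchange of edges settles the problem for paths.

\begin{theorem}\label{paths}
Erde's conjecture holds for every even $n$.
\end{theorem}

Here is the idea behind Theorem~\ref{main}. Cut the $n$ coordinates into $r$ blocks, and map $Q_n$ onto $Q_r$ by recording the parity of each block. For a short cycle $C$ in $Q_r$ and suitable block sizes, $Q_n$ decomposes into $2$-regular graphs that lie over translates of $C$. At first, a walk in one of these graphs closes up after a single lap. We then let the graphs trade some matchings, so that each lap advances the blocks like the wheels of an odometer. The number of trades controls the period of the odometer, and hence the length of the cycles. This single construction replaces the wiggle decompositions, subdivided tori and splittability conditions of~\cite{AOT}, together with the inductions that maintain those conditions.

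Section~\ref{background} discusses earlier work and Section~\ref{defs} fixes notation. The construction is in Section~\ref{products}, and Theorems~\ref{main} and~\ref{paths} are deduced in Section~\ref{proofs}. In Section~\ref{refinement}, which neither theorem needs, we use one more known result to find all cycles that decompose $Q_n$.

\section{Background}\label{background}

Ringel~\cite{ringel} decomposed $Q_n$ into Hamiltonian cycles when $n\ge 2$ is a power of $2$. The case of general even $n$ follows from work of Aubert and Schneider~\cite{AS} and is stated by Alspach, Bermond and Sotteau~\cite{ABS}.

\begin{thm}[Hamiltonian decomposition \cite{ABS,AS}]
For every $k\ge1$, the cube $Q_{2k}$ decomposes into $k$ Hamiltonian cycles.
\end{thm}

This theorem is the base of the induction in~\cite{AOT}, and it is the only result that we quote in proving Theorems~\ref{main} and~\ref{paths}.

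Mollard and Ramras~\cite{MR} asked which cycles decompose $Q_n$, and showed that the cycle of length $2n$ does so for even $n$. Tapadia, Waphare and Borse~\cite{TWB} extended this to the lengths $2^mn$ with $2^m\le n$. Lengths that are powers of $2$ were settled by El-Zanati and Vanden Eynden~\cite{EV} and by Gibson and Offner~\cite{GO}.

Several of our ingredients are familiar. Translating one subgraph by all vectors of even weight goes back to the tree decompositions of Fink~\cite{fink} and Ramras~\cite{ramras}. Splitting a Cartesian product into products of spanning subgraphs is standard, see~\cite{MR} and~\cite[Proposition 8]{AOT}. So is joining cycles by exchanging edges between two $2$-regular graphs, see for instance~\cite{GO}. Proposition~\ref{odometer} is the usual rule for lifting a cycle in a voltage graph~\cite{GT}. The work closest to ours in method is that of Park~\cite{park1,park2}, who obtains Hamiltonian decompositions of directed tori from quotients with parallel arcs, using repeated cyclic lifts and return maps. What we add is the way of distributing and trading matchings among the translates of a cycle in Lemma~\ref{lift}.

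\section{Definitions and notation}\label{defs}

\subsection{Translates and short cycles}

We add vertices of $Q_r$ coordinatewise modulo $2$, and call a vertex \textit{even} if it has an even number of ones. The translate of an edge or subgraph $C$ by $u$ is written $C+u$. The \textit{direction} of an edge is the coordinate in which its ends differ. If $e$ and $f$ are edges of the same direction, then two vectors translate $f$ to $e$, and they differ in one coordinate. Hence \emph{exactly one even $u$ satisfies $f+u=e$}.

For even $p\ge4$, choose $r$ with $2^{r-1}<p\le 2^r$. Let $g_1,\dots,g_{2^{r-1}}$ be the reflected Gray code, which is a Hamiltonian path of $Q_{r-1}$ whose edges $g_1g_2,\,g_3g_4,\dots$ all have the same direction. We write $B_p$ for the cycle of length $p$ in $Q_r$ with vertices
\[
(g_1,0),(g_2,0),\dots,(g_{p/2},0),(g_{p/2},1),\dots,(g_2,1),(g_1,1).
\]
It uses every direction, since it has more than $2^{r-1}$ vertices. It uses each at most $p/2$ times, since the edges of one direction form a matching.

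\subsection{Products and lifts}

The \textit{Cartesian product} $G=G_1\sq\cdots\sq G_r$ has the vertices $(z_1,\dots,z_r)$ with $z_i\in V(G_i)$. An edge changes a single coordinate $z_i$ along an edge of $G_i$. Fixing all coordinates except the $i$th gives a copy of $G_i$, which we call a \textit{line} with \textit{prefix} $(z_1,\dots,z_{i-1})$. The lines form a decomposition of $G$.

Suppose that each $G_i$ is bipartite, with parts $X_i^0$ and $X_i^1$ of equal size. For $v\in V(Q_r)$, put $X(v)=X_1^{v_1}\times\cdots\times X_r^{v_r}$. If $e=vv'$ is an edge of $Q_r$ of direction $i$, then $X(v)\cup X(v')$ induces a vertex-disjoint union of lines that are copies of $G_i$. We say that these lines lie \textit{over} $e$. Every line lies over exactly one edge.

A \textit{lift} of a cycle $C$ of $Q_r$ is a subgraph $F$ of $G$ consisting of one perfect matching between $X(v)$ and $X(v')$ for each edge $vv'$ of $C$. Orient $C$ and choose a starting vertex $v$. Following these matchings for one \textit{lap} of $C$ defines a permutation of $X(v)$, the \textit{return map} of $F$. The graph $F$ is a vertex-disjoint union of cycles, one for each orbit of the return map. If $C$ has length $p$, an orbit of size $d$ gives a cycle of length $pd$.

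\section{Cycle decompositions of Cartesian products}\label{products}

We call a permutation \textit{cyclic} if it has a single orbit. The following observation describes one wheel of the odometer.

\begin{prop}\label{odometer}
Let $\sigma$ be a cyclic permutation of a finite set $A$, let $S\subseteq A$, and let $\pi$ be a permutation of a finite set $Y$. Define a permutation $T$ of $A\times Y$ by
\[
T(a,z)=\begin{cases}(\sigma(a),\pi(z))&\text{if }a\in S,\\ (\sigma(a),z)&\text{if }a\notin S.\end{cases}
\]
If all orbits of $\pi^{|S|}$ have size $\delta$, then all orbits of $T$ have size $\delta|A|$.
\end{prop}

\begin{proof}
The first coordinate returns precisely at multiples of $|A|$ steps, and it takes each value once between returns. Thus $T^{|A|}(a,z)=(a,\pi^{|S|}(z))$, and the claim follows.
\end{proof}

\begin{lem}\label{lift}
Let $C$ be a cycle of length $p$ in $Q_r$ with $2a_i\ge2$ edges of direction $i$, for $i=1,\dots,r$. Let $G_i$ be a bipartite graph on $2d_i$ vertices that decomposes into $a_i$ Hamiltonian cycles. Suppose that $d,d_1,\dots,d_r$ are powers of $2$ and
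\[
\max_i d_i\le d\le d_1\cdots d_r .
\]
Then $G=G_1\sq\cdots\sq G_r$ decomposes into graphs $F_u$, one for each even $u\in V(Q_r)$, such that $F_u$ is a lift of $C+u$ and all its components are cycles of length $pd$.
\end{lem}

\begin{proof}
Number the coordinates so that $d_1=\max_i d_i$. Fix an orientation and a starting vertex $v$ of $C$, and carry them over to each translate $C+u$.

\medskip\noindent\textbf{Step 1: distributing matchings.}
List the edges of $C$ of direction $i$ in the order of traversal. Pair the first with the second, the third with the fourth, and so on. Assign the $a_i$ Hamiltonian cycles of $G_i$ to these $a_i$ pairs, one to each.

Now do the following for each pair $\{f,f'\}$ of each direction $i$. Split its Hamiltonian cycle into two perfect matchings $M_0$ and $M_1$ of $G_i$. As $f\neq f'$, we can choose a coordinate $k\ne i$ that equals $0$ on one of $f,f'$ and $1$ on the other. For each even $u$,
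\begin{center}
give $F_u$ the copy of $M_{u_k}$ in every line over $f+u$ and in every line over $f'+u$.
\end{center}

Each $F_u$ receives one perfect matching in every line over an edge of $C+u$, so it is a lift of $C+u$. To see that the $F_u$ decompose $G$, take an edge $e$ of $Q_r$ and a pair $\{f,f'\}$ of the same direction. There are unique even $u,u'$ with $e=f+u=f'+u'$, and the choice of $k$ forces $u_k\ne u'_k$. So in every line over $e$, each of the two matchings of this pair is given out exactly once.

During a lap in $F_u$, the coordinate $z_i$ moves only over the edges of direction $i$. The two moves of a pair are consecutive moves of $z_i$ along the same matching, so they cancel. At this stage, then, every return map is the identity.

\medskip\noindent\textbf{Step 2: trading matchings.}
Let $h$ be the least index with $d\le d_1\cdots d_h$, and put
\[
c_i=1\quad(i<h),\qquad c_h=d_1\cdots d_h/d,\qquad c_i=0\quad(i>h).
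\]
If $h=1$, then $d=d_1$ and $c_1=1$. If $h>1$, then $c_h$ is a power of $2$ and $c_h<d_h\le d_1$. In both cases $c_h$ divides $d_h$, and $c_i\le d_1\cdots d_{i-1}$ for all $i$, an empty product being $1$.

For each direction $i$, let $M_0,M_1,k$ belong to the \emph{first} pair of that direction. Consider each edge $e$ of $Q_r$ of direction $i$ on which the $k$th coordinate is $0$. The lines over $e$ have $d_1\cdots d_{i-1}$ different prefixes. Choose $c_i$ of these prefixes, and \textit{mark} all lines over $e$ that have one of them. In every marked line, let the two graphs that hold $M_0$ and $M_1$ trade these matchings. The graphs $F_u$ still decompose $G$, and $F_u$ is still a lift of $C+u$.

\medskip\noindent\textbf{Step 3: the return map.}
Fix $u$, and write $X(v+u)=Y_1\times\cdots\times Y_r$, where $|Y_i|=d_i$. Over a given edge of $C+u$, the walk in $F_u$ moves one coordinate along a perfect matching that depends only on the earlier coordinates. Therefore, for every $i$ and at every moment of the lap, the first $i$ coordinates are a bijective function of their initial values. In particular, the return map induces a permutation $T_i$ of $Y_1\times\cdots\times Y_i$. Here $T_r$ is the return map itself, and $T_0$ is the cyclic permutation of a single point.

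Let us follow $z_i$ through a lap. The moves of every pair other than the first still cancel. For the first pair $\{f,f'\}$, exactly one of the edges $f+u$ and $f'+u$ has $k$th coordinate $0$. By the bijectivity just noted, the walk crosses this edge in a marked line precisely when the initial value of $(z_1,\dots,z_{i-1})$ lies in a certain set $S_i$ of size $c_i$. If the line is not marked, the two moves cancel. If it is marked, one move uses $M_0$ and the other uses $M_1$, in an order that does not depend on the initial vertex. Then $z_i$ advances two steps in a fixed sense around the Hamiltonian cycle $M_0\cup M_1$, and this is a cyclic permutation $\pi_i$ of $Y_i$.

Thus $T_i$ has the form in Proposition~\ref{odometer}, with $\sigma=T_{i-1}$, $S=S_i$ and $\pi=\pi_i$. Since $c_i=1$ for $i<h$, the proposition shows in turn that $T_1,\dots,T_{h-1}$ are cyclic. All orbits of $\pi_h^{c_h}$ have size $d_h/c_h$, so all orbits of $T_h$ have size $d_1\cdots d_h/c_h=d$. The coordinates after the $h$th are fixed by $T_r$, because $c_i=0$ for $i>h$. Hence all orbits of the return map have size $d$, and all cycles of $F_u$ have length $pd$.
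\end{proof}

As an illustration, write $Q_6=Q_2\sq Q_2\sq Q_2$ and let $C$ be a $6$-cycle in $Q_3$. Step~1 produces four lifts, each made of eight $6$-cycles. Trading with $(c_1,c_2,c_3)=(1,0,0)$, $(1,1,0)$ or $(1,1,1)$ gives cycles of length $12$, $24$ or $48$, respectively.

\section{Proofs of the main results}\label{proofs}

We first specialize Lemma~\ref{lift} to hypercubes.

\begin{prop}\label{cube}
Let $C$ be a cycle of length $p$ in $Q_r$ that uses every direction, each at most $w$ times, and let $n=tp$ for a positive integer $t$. For every integer $s$ with $tw-1\le s\le n-r$, the cycle of length $p2^s$ decomposes $Q_n$.
\end{prop}

\begin{proof}
The cycle $C$ has an even number $2a_i$ of edges of direction $i$. Put $n_i=2ta_i$, so that $Q_n=Q_{n_1}\sq\cdots\sq Q_{n_r}$. Decompose $Q_{n_i}$ into $ta_i$ Hamiltonian cycles, and group them into $t$ spanning subgraphs $G_{i,1},\dots,G_{i,t}$ made of $a_i$ cycles each. An edge of $Q_n$ moves in just one factor $Q_{n_i}$, along an edge of just one $G_{i,b}$. So the $t$ products
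\begin{equation}\label{pieces}
G_{1,b}\sq\cdots\sq G_{r,b},\qquad b=1,\dots,t,
\end{equation}
decompose $Q_n$. The numbers $d_i=2^{n_i-1}$ are at most $2^{tw-1}$ and have product $2^{n-r}$, so Lemma~\ref{lift} applies to each of these graphs with $d=2^s$.
\end{proof}

With $C=Q_2$ and $s=n-2$, this proof turns a Hamiltonian decomposition of $Q_{2t}$ into one of $Q_{4t}$. We therefore need to quote the Hamiltonian decomposition of $Q_{2k}$ only for odd $k$, which is exactly the input used in~\cite{AOT}.

\begin{proof}[Proof of Theorem~\ref{main}]
The cube $Q_n=Q_{n/2}\sq Q_{n/2}$ decomposes into copies of $Q_{n/2}$. So we may decrease $\alpha$ until either $\alpha=1$ or $y2^m>2^{n/2}$. Put $p=y2^\alpha$ and $s=m-\alpha$. Then $n=xp$, and the required length is $p2^s$. If $p=2$, then $m=n=2x$ and we use the Hamiltonian decomposition. Assume now that $p\ge4$.

We claim that $s\ge2x-1$. For $\alpha=1$ this is the hypothesis $m\ge2x$. Otherwise, as $p\le2^{p/2}$,
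\[
2^s>2^{n/2}/p\ge2^{(x-1)p/2}\ge2^{2x-2}.
\]
It remains to apply Proposition~\ref{cube} with $t=x$ to a suitable cycle $C$.

Case 1. $s\le n/2$. Let $r=p/2$, and let $C$ be a cycle in $Q_r$ whose edges have the directions $1,\dots,r,1,\dots,r$ in this order. Take $w=2$. Then $tw-1=2x-1\le s\le n/2\le n-r$.

Case 2. $s>n/2$. Let $C=B_p$, so that $2^{r-1}<p\le2^r$, and take $w=p/2$. Then $tw=n/2<s$. Moreover $2^{r-1+s}<p2^s\le2^n$, so $s\le n-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{paths}]
Let $\ell<2^n$ divide $n2^{n-1}$. The odd part $y$ of $\ell$ divides $n$, so $n=xy2^\alpha$ with $x$ odd and $\alpha\ge1$. Let $L$ be the largest number of the form $y2^m$ that is at most $2^n$. Since $y2^{2x}\le2^{2xy}\le2^n$, Theorem~\ref{main} decomposes $Q_n$ into cycles of length $L$. If $\ell<L$, we cut each cycle into $L/\ell\ge2$ paths of length $\ell$.

Suppose that $\ell=L$. Then $y\ge3$, because $\ell<2^n$. Put $p=2y$ and $C=B_p$, so that $2^{r-1}<p<2^r$ and $\ell=p2^{n-r}$. It suffices to decompose each product in~\eqref{pieces}, with $t=n/p$, into paths of length $\ell$. Lemma~\ref{lift} with $d=2^{n-r}$ decomposes such a product into lifts $F_u$. Each $F_u$ has $pd=\ell$ vertices, and so is a single cycle.

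Let $v^1,v^2,v^3,v^4$ be the vertices $(g_{y-2},0)$, $(g_{y-1},0)$, $(g_y,0)$, $(g_{y+1},0)$ of $Q_r$. They exist because $3\le y<2^{r-1}$. As $y$ is odd, the edges $v^1v^2$ and $v^3v^4$ have the same direction. Hence $\tau=v^1+v^3=v^2+v^4$ is a nonzero even vector. The cycle $C$ contains the path $v^1v^2v^3$ and misses $v^4$, so $C+\tau$ contains the path $v^3v^4v^1$ and misses $v^2$.

Partition the even vectors into pairs $\{u,u+\tau\}$, and for each pair pick a vertex $z\in X(v^1+u)$. The cycle $F_u$ has an edge $zz'$ with $z'\in X(v^2+u)$, and $z'$ is not on $F_{u+\tau}$. The cycle $F_{u+\tau}$ has an edge $zz''$ with $z''\in X(v^4+u)$, and $z''$ is not on $F_u$. Exchanging the edges $zz'$ and $zz''$ turns both cycles into paths of length $\ell$.
\end{proof}

\section{A refinement of Theorem~\ref{main}}\label{refinement}

The condition $m\ge2x$ excludes some short cycles. The same construction yields them as well, if we use the following extension of the Hamiltonian decomposition.

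\begin{thm}[El-Zanati and Vanden Eynden \cite{EV}; Gibson and Offner \cite{GO}]
For $2\le i\le 2k$, the cube $Q_{2k}$ decomposes into $k$ spanning subgraphs, each a vertex-disjoint union of cycles of length $2^i$.
\end{thm}

\begin{prop}\label{all}
Let $n$ be even. The cycle of length $\ell$ decomposes $Q_n$ if and only if $\ell$ is even, $4\le\ell\le2^n$, and $\ell$ divides $n2^{n-1}$.
\end{prop}

\begin{proof}
The conditions are necessary because $Q_n$ is bipartite with $2^n$ vertices and $n2^{n-1}$ edges. For the converse, the theorem above covers the powers of $2$. So let $\ell=pd$, where $d$ is a power of $2$ and $p=2y$ for an odd divisor $y\ge3$ of $n$. Take $C=B_p$ and $t=n/p$, and define $n_i$ and $d_i$ as in the proof of Proposition~\ref{cube}. Since $\ell\le2^n$ and $p>2^{r-1}$, we have $d\le2^{n-r}=d_1\cdots d_r$. If $d=1$, then Step~1 of Lemma~\ref{lift}, applied to each product in~\eqref{pieces}, already gives cycles of length $\ell$.

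Otherwise write $d=d_1\cdots d_{h-1}\delta$ with $2\le\delta\le d_h$. In the factor $Q_{n_h}$, replace the Hamiltonian cycles by spanning unions of disjoint cycles of length $2\delta$. Each of these still splits into two perfect matchings. Carry out the three steps of Lemma~\ref{lift} with $c_i=1$ for $i\le h$ and $c_i=0$ for $i>h$. As before, $T_{h-1}$ is cyclic and the coordinates after the $h$th are fixed, but now all orbits of $\pi_h$ have size $\delta$. By Proposition~\ref{odometer}, all orbits of the return map have size $d_1\cdots d_{h-1}\delta=d$.
\end{proof}

\appendix
\section{Numerical examples}

The table shows the exponents $m$ for which each theorem decomposes $Q_n$ into cycles of length $y2^m$.

\begin{center}
\begin{tabular}{|r|r|r|c|c|}
\hline
$n$ & $x$ & $y$ & \cite[Theorem 1]{AOT} & Theorem~\ref{main} of this paper\\ \hline
14 & 1 & 7 & $4\le m\le10$ & $2\le m\le11$\\ \hline
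30 & 1 & 15 & $5\le m\le24$ & $2\le m\le26$\\
30 & 3 & 5 & $11\le m\le27$ & $6\le m\le27$\\
30 & 5 & 3 & $19\le m\le28$ & $10\le m\le28$\\ \hline
180 & 1 & 45 & $5\le m\le172$ & $2\le m\le174$\\
180 & 3 & 15 & $21\le m\le174$ & $6\le m\le176$\\ \hline
\end{tabular}
\end{center}

\end{document}
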